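\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\Pm}{\mathrm{Pm}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\RL}{R_{\mathrm{L}}}
\newcommand{\RG}{R_{\mathrm{G}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{On the Failure of Magnetic Inhibition of Thermal Convection\\ in Magnetohydrodynamic Fluids of Small Resistivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strong impressed magnetic field inhibits thermal convection against small disturbances, with or without resistivity. We prove that this inhibition can be lost completely against disturbances of finite size when the resistivity is small. In Chandrasekhar's plane layer, for every Chandrasekhar number $Q$, the threshold of global stability tends to the non-magnetic value $27\pi^4/4$ in the regime viscosity $\ll$ resistivity $\ll$ thermal diffusivity, although the linear threshold exceeds $\pi^2Q$. In a circular container with a non-slip insulating wall, the global threshold tends to the non-magnetic one as the resistivity alone tends to zero, for an arbitrarily strong fixed field, although the linear threshold grows without bound with the field. The second result follows from a theorem for general planar containers: every non-degenerate steady convective flow without wall separation persists in a magnetic field, which it expels from the fluid. This holds for $Q\leqslant\zeta^{-4/3+\alpha}$, where $\zeta$ is the ratio of resistivity to thermal diffusivity and $\alpha>0$ is arbitrary. The exponent $4/3$ is sharp for such flows.
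\end{abstract}
\end{frontmatter}

\section{Introduction}

By the linear theory of Thompson and Chandrasekhar \cite[Chapter IV]{Ch}, a vertical magnetic field delays the onset of convection in a magnetohydrodynamic (abbr. MHD) fluid heated from below. The critical Rayleigh number for steady convection grows like $\pi^2Q$, where the Chandrasekhar number $Q$ is proportional to the square of the field and inversely proportional to the resistivity. This led Chandrasekhar to assert that a fluid of zero resistivity should be thermally stable \cite[page 160]{Ch}. For positive resistivity, nonlinear stability theorems exhibiting the inhibition were proved by Galdi \cite{Ga} and by Mulone and Rionero \cite{MR}. For zero resistivity, Jiang and Jiang \cite{JJ1} explained the effect by regarding the frozen-in field lines as elastic strings tied to a non-slip wall, and they applied this theory to the B\'enard problem without heat conduction. They later included heat conduction \cite{JJ2}. All these theorems concern small disturbances.

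It is natural to ask whether a highly conducting fluid is also protected against disturbances of arbitrary size. The classical energy method \cite{Ri1} gives global stability only below the critical Rayleigh number $R_0$ of the fluid \emph{without} a field, and two opposite views of this gap can be found in the literature. On the one hand, it has been argued under various conditions that the linear and nonlinear thresholds coincide \cite{Ri2,Ri3}, for instance whenever the principle of exchange of stabilities holds \cite{LP}. On the other hand, a steady eddy expels magnetic flux \cite{We}. On this basis Busse \cite{Bu}, and Proctor and Galloway \cite{PG}, predicted by formal asymptotics that steady convection can occur far below the linear threshold. Strongly subcritical states are also seen numerically \cite{Bl,Da}. The rigorous results on subcritical convection known to us are local bifurcation theorems, such as \cite{SW}, which apply only near the linear threshold.

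In this article we find the limit of the global stability threshold in two settings with small resistivity. In both, the limit is exactly $R_0$. Our results are as follows.

First, we consider Chandrasekhar's layer with stress-free plates. For every $Q$, we construct steady convection rolls at Rayleigh numbers arbitrarily close to $R_0=27\pi^4/4$, provided that the viscosity is small compared with the resistivity and the resistivity is small compared with the thermal diffusivity, see Theorem \ref{thm:layer}. In this regime the instability sets in through a steady mode, and the linear threshold exceeds $\pi^2Q$. This proves Busse's prediction in a regime free of overstability, and shows that the classical energy bound is sharp there.

Second, we consider a rigid container with a non-slip insulating wall, where the line-tying mechanism of \cite{JJ1} is at work. Here only the resistivity tends to zero. We show that every non-degenerate steady flow of the non-magnetic problem that does not separate from the wall persists in an arbitrarily strong field, see Theorem \ref{thm:wall}. The field penetrates only a layer whose thickness is the cube root of the resistivity. It may even grow as the resistivity decreases, and we determine the sharp exponent of this growth.

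Finally, we verify the hypotheses of Theorem \ref{thm:wall} for a circular container. For every fixed field, the global threshold then tends to $R_0$ in the non-resistive limit, while the linear threshold is large uniformly in the resistivity, see Theorem \ref{thm:disc}.

In neither problem is the Lorentz force pointwise small. For the layer we combine a degree argument with averaging over closed streamlines. The averaging goes back to Batchelor \cite{Ba}, and was used formally for convection at low Prandtl number by Proctor \cite{Pr}. For the container we test the linearized vorticity equation with the stream function divided by the velocity along the wall. The positivity of the viscous term under such a quotient is known from the theory of steady Prandtl layers \cite{GI,GZ}. Our additional observation is that the same multiplier turns the large magnetic terms into Ohmic dissipation and exact derivatives. Steady MHD boundary layers in the different situation of small viscosity and a field tangent to the wall are studied in \cite{LYZ,GLZ}.

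The results are stated in Section \ref{sec:results} and proved in Sections \ref{sec:layer}--\ref{sec:disc}. We use the following notation.

(1) Basic notation. The unit vector $e_2$ points upward. In the $(x_1,x_2)$-plane, $\nabla^\perp:=(-\partial_2,\partial_1)$ and $\{f,g\}:=\partial_1f\partial_2g-\partial_2f\partial_1g$. We often use the identity $\int f\{g,h\}=\int h\{f,g\}$, which holds for periodic functions, and also when one of the three functions vanishes on the boundary.

(2) Norms and constants. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product on the fluid domain or on a periodic cell. The space $H^{-1}$ is the dual of $H^1_0$ with the norm $\|\nabla\cdot\|$. The relation $f\lesssim g$ means $f\leqslant Cg$, with $C$ independent of the parameters that tend to a limit.

\section{Failure of magnetic inhibition}\label{sec:results}

\subsection{The magnetic B\'enard problem and its two thresholds}

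We measure length by the size $d$ of the domain, time by $d^2/\kappa$, and the magnetic field by the impressed field. The magnetic Boussinesq equations then read
\begin{equation}\label{eq:mb}
\begin{cases}
\Pra^{-1}(u_t+u\cdot\nabla u)+\nabla p=\Delta u+R\theta e_2+\Lambda B\cdot\nabla B,\\
\theta_t+u\cdot\nabla\theta=\Delta\theta+u_2,\\
B_t+u\cdot\nabla B-B\cdot\nabla u=\zeta\Delta B,\\
\mathrm{div}\,u=\mathrm{div}\,B=0.
\end{cases}
\end{equation}
Here $u$ is the velocity, $\theta$ is the deviation from the linear temperature profile, $B$ is the magnetic field, and $R$ is the Rayleigh number. In terms of the viscosity $\nu$, the thermal diffusivity $\kappa$, the resistivity $\eta$ and the Alfv\'en speed $v_{\mathrm A}$ of the impressed field,
\[
\Pra=\frac\nu\kappa,\quad \zeta=\frac\eta\kappa,\quad \Pm=\frac\nu\eta,\quad Q=\frac{v_{\mathrm A}^2d^2}{\nu\eta},\quad \Lambda=\zeta Q=\frac{v_{\mathrm A}^2d^2}{\nu\kappa}.
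\]
Thus $\Lambda$ measures the strength of the field independently of the resistivity. The rest state is $(u,\theta,B)=(0,0,e_2)$. We consider two boundary value problems.

\emph{The layer problem.} The fluid fills $\{x\in\mathbb R^3~|~0<x_2<1\}$, and on the plates
\[
u_2=\partial_2u_1=\partial_2u_3=\theta=B_1=B_3=0.
\]
Disturbances are horizontally periodic with arbitrary periods, and $u_1$, $u_3$ and $B_2-1$ have mean zero.

\emph{The container problem.} The motion is two-dimensional and takes place in a smooth, bounded, simply connected domain $\Omega\subset\mathbb R^2$, the cross-section of a horizontal pipe. We impose $u=0$ and $\theta=0$ on $\partial\Omega$. The exterior is an insulator. This means that $B$ is continuous across $\partial\Omega$, is divergence-free and curl-free outside $\Omega$, and satisfies $B-e_2\in L^2(\mathbb R^2)$.

The \emph{linear threshold} $\RL$ is the infimum of those $R>0$ for which the linearization at the rest state has an eigenvalue with non-negative real part. The \emph{global threshold} $\RG$ is the infimum of those $R>0$ for which some Leray--Hopf solution does not converge to the rest state in $L^2$. Without a field, both are equal to the number $R_0$ defined by
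\[
R_0^{-1}:=\sup_u\frac{\|u_2\|_{H^{-1}}^2}{\|\nabla u\|^2},
\]
where $u$ runs over the admissible velocities. For the layer, $R_0=27\pi^4/4$. With a field, the energy inequality gives
\begin{multline*}
\frac12\frac{\mathrm d}{\mathrm dt}\Big(\Pra^{-1}\|u\|^2+R\|\theta\|^2+\Lambda\int|B-e_2|^2\Big)\\
+\big(1-\sqrt{R/R_0}\big)\big(\|\nabla u\|^2+R\|\nabla\theta\|^2\big)+\Lambda\zeta\|\mathrm{curl}\,B\|^2\leqslant0,
\end{multline*}
where for the container the magnetic energy includes the exterior. Hence, as is well known,
\begin{equation}\label{eq:lower}
\RG\geqslant R_0.
\end{equation}

To bound $\RG$ from above, it suffices to find a steady solution with $u\neq0$. We look for two-dimensional solutions $u=\nabla^\perp\psi$, $B=\nabla^\perp A$, where
\begin{equation}\label{eq:steady}
\begin{cases}
\Delta^2\psi-\Pra^{-1}\{\psi,\Delta\psi\}+R\partial_1\theta+\Lambda\{A,\Delta A\}=0,\\
\{\psi,\theta\}-\Delta\theta-\partial_1\psi=0,\\
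\{\psi,A\}-\zeta\Delta A=0.
\end{cases}
\end{equation}
The rest state corresponds to $(\psi,\theta,A)=(0,0,x_1)$.

\subsection{Case of the plane layer}

Chandrasekhar's critical number is
\[
R_{\mathrm c}(Q):=\min_{k>0}\frac{k^2+\pi^2}{k^2}\big((k^2+\pi^2)^2+\pi^2Q\big)>\pi^2Q.
\]

\begin{thm}\label{thm:layer}
Let $Q>0$ and $r>0$. There is $\zeta_0>0$ such that the following assertions hold for the layer problem whenever $0<\zeta\leqslant\zeta_0$ and $0<\Pm\leqslant\zeta_0$.
\begin{enumerate}
\item[(1)] $\RL=R_{\mathrm c}(Q)$.
\item[(2)] For some $R\in[R_0,R_0+r)$ there is a smooth steady solution with $u\neq0$. It is two-dimensional and has horizontal period $2\sqrt2$.
\end{enumerate}
Consequently, for every $Q>0$,
\[
\lim_{(\zeta,\Pm)\to(0,0)}\RG=\frac{27\pi^4}{4},\qquad \lim_{(\zeta,\Pm)\to(0,0)}\RL=R_{\mathrm c}(Q)>\pi^2Q.
\]
\end{thm}

\begin{rem}
The ratio $\RL/\RG$ is therefore unbounded, even among fluids in which the instability sets in through a steady mode. The smallness of $\Pm$ is needed for assertion (1). If $\Pra$ and $Q$ are fixed and $\zeta\to0$, then overstability lowers $\RL$ itself to $R_0$, see \eqref{eq:RH}.
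\end{rem}

\subsection{Case of a rigid container}

Let $\mathcal E$ be the space of bounded functions in $H^2_{\mathrm{loc}}(\mathbb R^2)$ that are harmonic outside $\overline\Omega$. The steady container problem is \eqref{eq:steady} in $\Omega$, together with
\begin{equation}\label{eq:bc}
\psi\in H^2_0(\Omega),\qquad\theta\in H^1_0(\Omega),\qquad A-x_1\in\mathcal E.
\end{equation}

By a \emph{non-magnetic state} we mean a smooth solution $(\psi_0,\theta_0)\in H_0^2\times H_0^1$ of the first two equations in \eqref{eq:steady} with $\Lambda=0$. It is \emph{non-degenerate} if the linearization of these two equations has trivial kernel in $H_0^2\times H_0^1$. It is \emph{unseparated} if the wall shear $\Delta\psi_0|_{\partial\Omega}$ has no zero.

Let $y$ denote the distance to $\partial\Omega$. Let $B_*:=\nabla^\perp A_*$, where $A_*$ is harmonic outside $\Omega$, vanishes on $\partial\Omega$, and $A_*-x_1$ is bounded. This is the field around a superconductor of shape $\Omega$.

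\begin{thm}\label{thm:wall}
Fix $\Omega$, $R>0$ and $\Pra>0$.
\begin{enumerate}
\item[(1)] Let $(\psi_0,\theta_0)$ be a non-degenerate, unseparated non-magnetic state, and let $\alpha\in(0,1/3)$ and $K\geqslant5$. There are $\zeta_0,C>0$ such that, for
\begin{equation}\label{eq:range}
0<\zeta\leqslant\zeta_0,\qquad0\leqslant\Lambda\leqslant\zeta^{-1/3+\alpha},
\end{equation}
the problem \eqref{eq:steady}--\eqref{eq:bc} has a solution, smooth on $\overline\Omega$, which satisfies
\begin{gather*}
\|\psi-\psi_0\|_{C^2(\overline\Omega)}+\|\theta-\theta_0\|_{C^2(\overline\Omega)}\leqslant C(1+\Lambda)\zeta^{1/3},\\
|B|\leqslant C(1+\zeta^{-1/3}y)^{-K}\ \text{ in }\Omega,\qquad|B-B_*|\leqslant C\zeta^{1/3}\ \text{ outside }\Omega.
\end{gather*}
\item[(2)] The exponent $1/3$ in \eqref{eq:range} is sharp. More precisely, for every large $C_1$ there is $C_2$ with the following property. If $\zeta\leqslant1/C_2$, and a smooth solution of \eqref{eq:steady}--\eqref{eq:bc} satisfies
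\[
\|\psi\|_{C^2(\overline\Omega)}+\|\theta\|_{L^\infty}\leqslant C_1,\qquad|\partial_y^2\psi|\geqslant1/C_1\ \text{ for }y\leqslant1/C_1,
\]
then $\Lambda\leqslant C_2\zeta^{-1/3}$.
\end{enumerate}
\end{thm}

For the disc we obtain a statement without any hypothesis.

\begin{thm}\label{thm:disc}
Let $\Omega$ be the unit disc, and fix $\Pra>0$. There are $c>0$ and $R_1>R_0$ such that the following assertions hold.
\begin{enumerate}
\item[(1)] $\RL\geqslant c\sqrt\Lambda$ for all $\Lambda\geqslant1$ and all $\zeta\in(0,1]$.
\item[(2)] For every $R\in(R_0,R_1)$ and $\alpha\in(0,1/3)$, there is $\zeta_0>0$ such that a steady solution with $u\neq0$ exists throughout the range \eqref{eq:range}.
\end{enumerate}
Consequently $\lim_{\zeta\to0}\RG=R_0$ for every field strength $\Lambda>0$.
\end{thm}

\subsection{Physical interpretation}

If $\zeta=0$, the last equation in \eqref{eq:steady} says that $\psi$ is constant along field lines. When all field lines end on the non-slip wall, this forces $u=0$, in agreement with the picture of elastic strings in \cite{JJ1}. If $\zeta$ is positive, however small, the ends of the strings can slip. A circulating flow then sweeps the flux into a wall layer of thickness $\zeta^{1/3}$. The field in this layer is comparable to the impressed one, so the total tension of the layer is of order $\Lambda\zeta^{1/3}$. It is this quantity, and not $\Lambda$, that competes with the viscous stress.

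\begin{rem}
We do not claim that the steady states constructed here are dynamically stable. Their existence alone rules out global stability of the rest state. Our arguments do not cover flows with wall separation, the plane layer with $\Pra$ and $\Lambda$ fixed, or fluids with $\zeta\geqslant1$, such as liquid metals.
\end{rem}

\section{Proof of Theorem \ref{thm:layer}}\label{sec:layer}

\subsection{Preliminary results}

The first assertion is classical \cite[Chapter IV]{Ch}. Modes without vertical velocity decay. For the other modes, with horizontal wave number $k$ and vertical wave number $n\pi$, put
\[
b:=k^2+n^2\pi^2,\qquad q:=Qn^2\pi^2/b^2,\qquad\varrho:=Rk^2/b^3.
\]
The growth rates are the numbers $bs$, where
\[
(s+\Pra)(s+1)(s+\zeta)+\Pra\,\zeta q(s+1)-\Pra\,\varrho(s+\zeta)=0.
\]
By the Routh--Hurwitz criterion, all roots have negative real part if and only if
\begin{equation}\label{eq:RH}
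\varrho<1+q\quad\text{and}\quad\varrho<(1+\zeta)\Big(1+\frac1\Pm\Big)+\frac{\zeta(\Pra+\zeta)}{1+\Pra}q.
\end{equation}
The first condition holds for all modes exactly when $R<R_{\mathrm c}(Q)$. Since $\varrho\leqslant R/R_0$, the second then also holds if $\Pm\leqslant R_0/R_{\mathrm c}(Q)$. This proves assertion (1).

We turn to assertion (2). Let $\ell:=\sqrt2$ and $D:=(0,\ell)\times(0,1)$. We work on the torus with periods $2\ell$ and $2$, in the following symmetry class: $\psi$ is odd in both variables, $\theta$ is even in $x_1$ and odd in $x_2$, and $A-x_1$ is odd in $x_1$ and even in $x_2$. The equations respect these parities, and the parities imply the conditions of the layer problem.

The basis functions $\sin(m\pi x_1/\ell)\sin(n\pi x_2)$ for $\psi$ have the eigenvalues $\lambda_{mn}=\pi^2(m^2/2+n^2)$ with respect to $-\Delta$. We denote the first one by $\phi$ and put $\lambda:=\lambda_{11}$. The operator $S:=-\partial_1(-\Delta)^{-1}\partial_1$ is diagonal in this basis, with eigenvalues $\lambda_{mn}^2/R_{mn}$, where $R_{mn}:=2\lambda_{mn}^3/(m\pi)^2$. We have
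\begin{equation}\label{eq:gap}
R_{11}=R_0,\qquad R_{mn}\geqslant2R_0\ \text{ and }\ \lambda_{mn}\geqslant2\lambda\quad\text{for }(m,n)\neq(1,1).
\end{equation}

Let $M\geqslant1$; it will be the magnetic Reynolds number of the rolls. Replacing $(\psi,\theta)$ by $\zeta M(\psi,\theta)$, and setting $\iota:=M/\Pm$ and $\varsigma:=\zeta M$, we rewrite \eqref{eq:steady} as
\begin{equation}\label{eq:scaled}
\begin{cases}
\Delta^2\psi+R\partial_1\theta+(Q/M)\{A,\Delta A\}=\iota\{\psi,\Delta\psi\},\\
\Delta\theta+\partial_1\psi=\varsigma\{\psi,\theta\},\\
\Delta A=M\{\psi,A\}.
\end{cases}
\end{equation}
We fix the amplitude by requiring $\psi=\phi+\psi'$ with $(\psi',\phi)=0$, and we treat $R$ as an unknown. Put
\[
\mathcal O_r:=\{(\psi',R)~|~\|\Delta\psi'\|<r,\ |R-R_0|<r\}.
\]

\begin{pro}\label{pro:exclude}
There is $r_0\in(0,1)$ with the following property. For all $r\in(0,r_0)$ and $Q_0>0$, there are $M\geqslant1$ and $\epsilon_0>0$ such that \eqref{eq:scaled} has no solution with $(\psi',R)\in\partial\mathcal O_r$ when
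\[
0\leqslant Q\leqslant Q_0,\qquad0\leqslant\varsigma\leqslant\epsilon_0,\qquad\iota\geqslant1/\epsilon_0.
\]
\end{pro}

We first show that this proposition implies assertion (2). For given $\psi\in H^2$, the last two equations in \eqref{eq:scaled} are linear, with a divergence-free drift that lies in every $L^p$, $p<\infty$. By the Lax--Milgram lemma and elliptic regularity, they determine $\theta$ and $A-x_1$ in $W^{2,4}$. The dependence on $\psi$ and $\varsigma$ is continuous, and bounded on bounded sets. Write
\[
\Delta^{-2}\big(\iota\{\psi,\Delta\psi\}-R\partial_1\theta-(Q/M)\{A,\Delta A\}\big)=t\phi+T,\qquad(T,\phi)=0.
\]
The expression in brackets is bounded in $W^{-1,3/2}$ on bounded sets, and $W^{3,3/2}$ is compactly embedded in $H^2$. Thus $(\psi',R)\mapsto(\psi'-T,1-t)$ is a compact perturbation of the identity. Its zeros are the solutions of \eqref{eq:scaled}, and they are smooth by bootstrapping.

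By Proposition \ref{pro:exclude}, the Leray--Schauder degree on $\mathcal O_r$ does not change when $Q$ and $\varsigma$ are decreased to zero. For $Q=\varsigma=0$, we test the first equation with $-\Delta\psi-\lambda\psi$. The inertial term drops out, and we obtain
\[
\sum_{m,n}(\lambda_{mn}-\lambda)\lambda_{mn}^2(1-R/R_{mn})|\psi_{mn}|^2=0,
\]
where $\psi_{mn}$ are the Fourier coefficients of $\psi$. By \eqref{eq:gap}, the only zero in $\overline{\mathcal O_r}$ is $(0,R_0)$, for every $\iota\geqslant0$. Hence we may also decrease $\iota$ to zero. The map then becomes
\[
(\psi',R)\mapsto\big((I-R\Delta^{-2}S)\psi',\,1-R/R_0\big).
\]
Its only zero is non-degenerate, so its degree is $\pm1$. Therefore \eqref{eq:scaled} with $Q=Q_0$ has a solution in $\mathcal O_r$ whenever $\zeta\leqslant\epsilon_0/M$ and $\Pm\leqslant\epsilon_0$. Together with \eqref{eq:lower}, this gives assertion (2).

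We prove Proposition \ref{pro:exclude} by contradiction. In the rest of this section we assume that its conclusion fails for some small $r$ and some $Q_0$.

\subsection{The limit of dominant inertia}

Fix $M\geqslant1$. By assumption there is a sequence of solutions on $\partial\mathcal O_r$ with $Q_k\leqslant Q_0$, $\varsigma_k\to0$ and $\iota_k\to\infty$. The functions $\theta_k$ and $A_k-x_1$ are bounded in $W^{2,4}$. We test the first equation with $\Delta\psi_k$ and get
\[
\|\nabla\Delta\psi_k\|\leqslant R_k\|\theta_k\|+(Q_k/M)\|\Delta A_k\nabla A_k\|\leqslant C(M,Q_0).
\]
Along a subsequence, $\psi_k$ converges weakly in $H^3$ and strongly in every $W^{2,p}$, and $\theta_k$ and $A_k$ converge in $C^1$. The limit satisfies $(\psi',R)\in\partial\mathcal O_r$ and $0\leqslant Q\leqslant Q_0$. Moreover, with $\omega:=-\Delta\psi\in H_0^1(D)$,
\begin{equation}\label{eq:euler}
\{\psi,\omega\}=0,\qquad-\Delta\theta=\partial_1\psi,\qquad\Delta A=M\{\psi,A\}.
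\end{equation}

We use the Morse--Sard theorem in Sobolev spaces \cite{DP}: the critical values of a $W^{2,p}$ function of two variables, $p>2$, form a null set. Every non-zero regular level set of $\psi$ in $D$ is a finite union of closed $C^1$ curves, which we call \emph{streamlines}. The streamlines fill countably many disjoint open annuli. Outside these annuli $\nabla\psi=0$ almost everywhere, and hence also $\nabla\omega=0$ almost everywhere.

Let $\langle\cdot\rangle$ denote the average over a streamline with respect to the measure $\mathrm dl/|\nabla\psi|$. On the annuli we define
\begin{equation}\label{eq:betagamma}
\beta:=\frac{R\langle\theta\partial_1\psi\rangle}{\langle|\nabla\psi|^2\rangle},\qquad\gamma:=\frac{Q\langle\{\psi,A\}^2\rangle}{\langle|\nabla\psi|^2\rangle}\geqslant0,
\end{equation}
and elsewhere we put $\beta=\gamma=0$.

\begin{lem}\label{lem:split}
We have $\omega=\omega^1+\omega^2$, where $\omega^1,\omega^2\in H_0^1(D)$, $\nabla\omega^1=\beta\nabla\psi$ and $\nabla\omega^2=-\gamma\nabla\psi$. Moreover,
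\begin{gather}
\|\nabla\omega^1\|^2=R(S\psi,\omega^1),\qquad(\omega,\omega^1)=R(S\psi,\psi),\label{eq:om1}\\
-(\omega,\omega^2)=\int_D\gamma|\nabla\psi|^2=Q\|\{\psi,A\}\|^2,\label{eq:om2}\\
\|\psi\|_{W^{2,p}}\leqslant C_p\quad\text{for every }p<\infty,\label{eq:W2p}
\end{gather}
where $C_p$ is independent of $M$, $Q_0$ and $r$.
\end{lem}

\begin{proof}
Let $U$ be a component of $\{h_1<\psi<h_2\}$ in $D$, where $[h_1,h_2]$ consists of non-zero regular values. By \eqref{eq:euler}, $\omega$ is a function of $\psi$ on $U$. Let $G'\in C_0^\infty(h_1,h_2)$. For large $k$, the function $G(\psi_k)$ is locally constant near $\partial U$. We extend it from $U$ by constants and use it as a test function in the first equation of \eqref{eq:scaled}. The inertial term vanishes. By the third equation, the magnetic term equals $Q_k\int_UG'(\psi_k)\{\psi_k,A_k\}^2$. In the limit we obtain
\[
\int_UG'(\psi)\big(\nabla\omega\cdot\nabla\psi-R\theta\partial_1\psi+Q\{\psi,A\}^2\big)=0.
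\]
Since $G'$ and $U$ are arbitrary, the coarea formula gives $\nabla\omega=(\beta-\gamma)\nabla\psi$ almost everywhere in $D$.

By the Cauchy--Schwarz inequality on each streamline, $\|\beta\nabla\psi\|\leqslant R\|\theta\|$. On each annulus $U$ as above, $1_U\beta\nabla\psi$ is the gradient of a function in $H_0^1(D)$. Summing over a partition into such annuli, we see that the same holds for $\beta\nabla\psi$. This defines $\omega^1$, and we put $\omega^2:=\omega-\omega^1$.

If $f$ is constant on streamlines and $f\nabla\psi\in L^2$, then the coarea formula gives
\[
\int_Df\beta|\nabla\psi|^2=R\int_Df\theta\partial_1\psi.
\]
Since $S\psi=-\partial_1\theta$, the choices $f=\beta$ and $f=1$ yield \eqref{eq:om1}. The identity \eqref{eq:om2} follows in the same way. Finally we take $f=|\omega|^{p-2}$ with $p\geqslant2$. Because $\gamma\geqslant0$,
\[
\frac1{p-1}\int_D|\omega|^p=\int_Df\nabla\omega\cdot\nabla\psi\leqslant R\int_D|\omega|^{p-2}\theta\partial_1\psi\leqslant R\|\omega\|_{L^p}^{p-2}\|\theta\partial_1\psi\|_{L^{p/2}}.
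\]
The last factor is controlled by $\|\Delta\psi\|^2\lesssim1$. This proves \eqref{eq:W2p}.
\end{proof}

By \eqref{eq:W2p} and interpolation,
\begin{equation}\label{eq:C1}
\|\psi'\|_{C^1}\lesssim\|\Delta\psi'\|_{L^3}\leqslant\|\Delta\psi'\|^{1/2}\|\Delta\psi'\|_{L^6}^{1/2}\lesssim\|\Delta\psi'\|^{1/2}.
\end{equation}
Hence, if $r_0$ is small, $\psi$ has the following two properties.
\begin{enumerate}
\item[(i)] For $1/4\leqslant h\leqslant7/8$, the set $D\cap\{\psi=h\}$ is a single closed curve of bounded length, and $|\nabla\psi|\gtrsim1$ on it.
\item[(ii)] Each critical point of $\psi$ in $\overline D$ lies either in $\{\psi>7/8\}$, or within the distance $C\|\Delta\psi'\|^{1/2}$ of a corner of $D$.
\end{enumerate}

\subsection{Flux expulsion}

We now let $M$ vary. The limit objects constructed above depend on $M$, but the constants below do not.

\begin{lem}\label{lem:expel}
As $M\to\infty$, we have $\|\{\psi,A\}\|\to0$, and $\nabla A\to0$ uniformly on $D\cap\{\psi>4/5\}$.
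\end{lem}

\begin{proof}
Let $u=\nabla^\perp\psi$. We have $A=0$ on $\{x_1=0\}$ and $A=\ell$ on $\{x_1=\ell\}$, so $0\leqslant A\leqslant\ell$ in $D$ by the maximum principle. Let $\bar A(x_1)$ be the piecewise linear function with the same end values that equals $\ell/2$ on $[t,\ell-t]$. The component $u_1$ vanishes on the two vertical sides. By \eqref{eq:W2p}, it follows that $|u_1|\lesssim t^{1/2}$ on the support of $\bar A'$. Testing $\Delta A=Mu\cdot\nabla A$ with $A-\bar A$, we get
\[
\|\nabla A\|^2=(\partial_1A,\bar A')-M\int_D(A-\bar A)u_1\bar A'\lesssim t^{-1/2}\|\nabla A\|+Mt^{1/2}.
\]
The choice $t=M^{-2/3}/2$ gives $\|\nabla A\|^2\lesssim M^{2/3}$.

Next, for every periodic divergence-free field $v$,
\begin{equation}\label{eq:rellich0}
\int\Delta A\,v\cdot\nabla A=-\sum_{i,j}\int\partial_iv_j\,\partial_iA\,\partial_jA.
\end{equation}
With $v=u$, the Gagliardo--Nirenberg inequality yields
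\[
\|\Delta A\|^2\lesssim M\|\nabla u\|_{L^5}\|\nabla A\|_{L^{5/2}}^2\lesssim M\|\nabla A\|^{8/5}\|\nabla A\|_{H^1}^{2/5}.
\]
Thus $\|\nabla A\|_{H^1}^2\lesssim M^{5/4}\|\nabla A\|^2\lesssim M^{23/12}$, and
\[
\|\{\psi,A\}\|^2=M^{-2}\|\Delta A\|^2\lesssim M^{-1/12}.
\]
This proves the first claim. Since $\|\Delta A\|_{L^4}\lesssim M\|\nabla A\|_{H^1}$, it also gives the rough bound
\begin{equation}\label{eq:rough}
\|\nabla A\|_{C^{1/2}}\lesssim M^2.
\end{equation}

For the second claim, let $D_h:=D\cap\{\psi>h\}$ and $E(h):=\int_{D_h}|\nabla A|^2$. Fix $1/4\leqslant h<h'<h''\leqslant3/4$. We apply \eqref{eq:rellich0} with $v=\chi(\psi)u$, where the cut-off $\chi$ vanishes below $h$ and equals $1$ above $h'$. Using \eqref{eq:W2p} with $p=40$, and then \eqref{eq:rough}, we find
\[
\int_{D_{h'}}|\Delta A|^2\lesssim M\|\nabla A\|_{L^\infty}^{1/20}E(h)^{39/40}\lesssim M^{11/10}E(h)^{39/40}.
\]
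Let $t\in(h',h'')$. Since $u$ is tangent to $\partial D_t$, we have $\int_{D_t}(A-c)\Delta A=0$ for every constant $c$. By (i), the oscillation of $A$ on $\partial D_t$ is at most $CM^{-1}\oint_{\partial D_t}|\Delta A|$. Hence
\[
E(h'')\leqslant E(t)=\oint_{\partial D_t}(A-c)\partial_nA\lesssim M^{-1}\oint_{\partial D_t}|\Delta A|\oint_{\partial D_t}|\nabla A|.
\]
We integrate in $t$ and use the Cauchy--Schwarz inequality to get
\[
E(h'')\lesssim M^{-1}\|\Delta A\|_{L^2(D_{h'})}E(h)^{1/2}\lesssim M^{-9/20}E(h)^{79/80}.
\]
The map $x\mapsto-9/20+79x/80$ has the attracting fixed point $-36$. Starting from $E(1/4)\lesssim M^{2/3}$, a fixed finite number of steps therefore gives $E(3/4)\lesssim M^{-9}$. On the other hand, if $|\nabla A|=b$ at a point of $D_{4/5}$, then \eqref{eq:rough} gives $E(3/4)\gtrsim b^2\min\{1,b^4M^{-8}\}$. Hence $b\lesssim M^{-1/6}$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:exclude}}

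We now display the dependence on $M$ by a subscript. Along a sequence $M\to\infty$, we have $R_M\to R$ and $\psi_M\to\psi$ in $C^1$. Moreover $\omega^1_M\rightharpoonup\omega^1$ in $H_0^1$ and $\omega^2_M\rightharpoonup\omega^2$ in $L^2$. The limit satisfies $-\Delta\psi=\omega^1+\omega^2$, as well as \eqref{eq:W2p}, \eqref{eq:C1} and (ii). By \eqref{eq:om1}, \eqref{eq:om2} and weak lower semicontinuity,
\begin{equation}\label{eq:limit}
\begin{gathered}
\|\nabla\omega^1\|^2\leqslant R(S\psi,\omega^1),\qquad(\nabla\omega^1,\nabla\psi)=R(S\psi,\psi),\\
\|\omega^2\|^2\leqslant-(\omega^1,\omega^2).
\end{gathered}
\end{equation}

Put $d:=C\|\Delta\psi'\|^{1/2}$ with $C$ from (ii). On the torus, let $Z$ be the union of the closed discs of radius $d$ about the corners of $D$, and extend $\omega^2_M$ by odd reflection. We claim that $\nabla\omega_M^2=-\gamma_M\nabla\psi_M$ tends to zero in $L^1_{\mathrm{loc}}$ outside $Z$. Near a point where $\nabla\psi\neq0$, this follows from \eqref{eq:om2} and the first part of Lemma \ref{lem:expel}. On $\{|\psi|>7/8\}$ it follows from the second part, since $\gamma_M\leqslant Q_0\max|\nabla A_M|^2$ on each streamline by \eqref{eq:betagamma}. The complement of $Z$ is connected and $\omega^2$ is odd. Therefore $\omega^2=0$ outside $Z$.

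Write $\omega^1=b\phi+v$ with $(v,\phi)=0$, and put $\psi^2:=(-\Delta)^{-1}\omega^2$. The first two relations in \eqref{eq:limit} give
\[
(-\Delta\omega^1-RS\psi,\ \omega^1-\lambda\psi)\leqslant0,
\]
where
\begin{align*}
-\Delta\omega^1-RS\psi&=b\lambda(1-R/R_0)\phi+\big(-\Delta-RS(-\Delta)^{-1}\big)v-RS\psi^2,\\
\omega^1-\lambda\psi&=\big(I-\lambda(-\Delta)^{-1}\big)v-\lambda\psi^2.
\end{align*}
The part that is quadratic in $v$ has the symbol $(\lambda_{mn}-\lambda)(1-R/R_{mn})$, so it controls $\|\nabla v\|^2$ by \eqref{eq:gap}. Since $\phi$ vanishes to second order at the corners, $\|\phi\|_{L^2(Z)}\lesssim d^3$. Hence
\[
\|\nabla v\|^2\lesssim|(\phi,\omega^2)|+\|v\|\|\omega^2\|+\|\omega^2\|^2,\qquad\text{and so}\qquad\|\nabla v\|\lesssim d^3+\|\omega^2\|.
\]
The last relation in \eqref{eq:limit} gives
\[
\|\omega^2\|\leqslant\|\omega^1\|_{L^2(Z\cap D)}\lesssim d^3+d^{1/2}\|v\|_{L^4}\lesssim d^3+d^{1/2}\|\nabla v\|.
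\]
If $r_0$ is small, these two estimates imply
\[
\|\Delta\psi'\|\leqslant\|v\|+\|\omega^2\|\lesssim d^3\lesssim\|\Delta\psi'\|^{3/2}.
\]
The constants are absolute and $\|\Delta\psi'\|<r_0$. For small $r_0$ we conclude that $\psi=\phi$ and $\omega^2=0$. Then \eqref{eq:limit} gives $R=R_0$.

Finally, by \eqref{eq:om1} and \eqref{eq:om2},
\[
\lambda^2\|\phi\|^2+\|\Delta\psi_M'\|^2=\|\omega_M\|^2\leqslant R_M(S\psi_M,\psi_M)\to R_0(S\phi,\phi)=\lambda^2\|\phi\|^2.
\]
Thus $(\psi_M',R_M)\to(0,R_0)$ strongly, which contradicts $(\psi'_M,R_M)\in\partial\mathcal O_r$. This proves Proposition \ref{pro:exclude}, and hence Theorem \ref{thm:layer}.\qed

\section{Proof of Theorem \ref{thm:wall}}\label{sec:wall}

Throughout this section,
\[
\delta:=\zeta^{1/3},\qquad\varepsilon:=\Lambda\delta.
\]
In Sections \ref{sec:prelim}--\ref{sec:first} we assume \eqref{eq:range}, so that $\varepsilon\leqslant\delta^{3\alpha}$.

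\subsection{Preliminary results}\label{sec:prelim}

Every $a\in\mathcal E$ satisfies $\nabla a=O(|x|^{-2})$ at infinity. Hence
\begin{equation}\label{eq:E}
\int_\Omega\Delta a=0,\qquad-\int_\Omega a\Delta a=\int_{\mathbb R^2}|\nabla a|^2=:[a]^2.
\end{equation}
By the standard regularity theory for the logarithmic potential, $a\mapsto\Delta a|_\Omega$ is an isomorphism from $\{a\in\mathcal E~|~a|_\Omega\in H^{k+2}(\Omega),\ \int_\Omega a=0\}$ onto the functions in $H^k(\Omega)$ with mean zero, for each integer $k\geqslant0$.

Near the wall we use the coordinates $(s,y)$, where $s$ is the counterclockwise arclength, and we denote derivatives in these coordinates by subscripts. If $\mathsf k$ is the curvature and $h:=1-\mathsf k(s)y$, then
\[
\{f,g\}=h^{-1}(f_sg_y-f_yg_s),\qquad\Delta f=h^{-1}\big((hf_y)_y+(h^{-1}f_s)_s\big).
\]
The reflection $x_1\mapsto-x_1$, combined with $(\psi,A)\mapsto(-\psi,-A)$, preserves the equations. So we may assume that the wall shear $\tau(s):=\partial_y^2\psi_0(s,0)$ is positive. We fix $y_0\in(0,1/6)$ such that, for $y\leqslant3y_0$, the coordinates are regular and $\partial_y^2\psi_0>0$.

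Let $Y:=y/\delta$ and $\{f,g\}_*:=f_sg_Y-f_Yg_s$. Let $\mathcal S$ be the space of smooth functions on $\partial\Omega\times[0,\infty)$ that decay, with all their derivatives, faster than every power of $Y$.

\begin{lem}\label{lem:airy}
Let $F\in\mathcal S$ and $f\in C^\infty(\partial\Omega)$ satisfy $\iint F\dd s\dd Y=\int f\dd s$. Then there is $A\in\mathcal S$ such that
\[
\{\tau Y^2/2,A\}_*-A_{YY}=F,\qquad A_Y(s,0)=f(s).
\]
\end{lem}

\begin{proof}
In the variables $Z=\sqrt\tau\,Y$ and $\sigma=\int\sqrt\tau\dd s$, the problem becomes
\[
-ZA_\sigma-A_{ZZ}=F/\tau,\qquad A_Z(\sigma,0)=f/\sqrt\tau.
\]
We expand in a Fourier series in $\sigma$. The zero mode is obtained by integrating twice from $Z=\infty$, and its boundary condition is exactly the assumed relation between $F$ and $f$.

For a frequency $k\neq0$ we must solve $-A_k''-\mathrm ikZA_k=F_k$ with $A_k'(0)=f_k$. After multiplication by $e^{\pm\mathrm i\pi/4}$, the associated form is coercive with respect to $\int(|A_k'|^2+|k|Z|A_k|^2)\dd Z$. This quantity controls the $H^1$ norm uniformly in $k$, so the Lax--Milgram lemma gives a solution. We then test with $\min\{1+Z,L\}^{2n}\overline{A_k}$, let $L\to\infty$, and use induction on $n$. This yields
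\[
\|(1+Z)^nA_k\|_{H^1}\leqslant C_n\big(\|(1+Z)^nF_k\|_{L^2}+|f_k|\big).
\]
The equation bounds the higher derivatives with a polynomial loss in $k$. Hence the Fourier series converges in $\mathcal S$.
\end{proof}

\subsection{Approximate solutions}

Let $\rho\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to $y$ for $y\leqslant2y_0$. We use the weights
\[
w:=(1+\rho/\delta)^{-K},\qquad w_1:=(1+\rho/\delta)^{-2}.
\]

\begin{lem}\label{lem:app}
For every $N$ there is $(\Psi,\Theta,\cA)$, smooth on $\overline\Omega$, that satisfies \eqref{eq:bc} exactly and \eqref{eq:steady} up to an error $O(\delta^N)$ in $H^2(\Omega)$. For $y\leqslant2y_0$ and $i+k\leqslant6$,
\begin{equation}\label{eq:app}
|\partial_s^i\partial_y^k(\Psi-\psi_0,\Theta-\theta_0)|\lesssim\varepsilon(1+\delta^{2-k}w),\qquad|\partial_s^i\partial_y^k\cA|\lesssim\delta^{1-k}w.
\end{equation}
In $\Omega\cap\{y\geqslant y_0\}$ we have $\cA=0$, and $(\Psi-\psi_0,\Theta-\theta_0)=O(\varepsilon)$ in $C^6$. Outside $\Omega$ we have $|\nabla(\cA-A_*)|\lesssim\delta$.
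\end{lem}

\begin{proof}
We first construct a formal solution
\[
\psi=\psi^o(x)+\varepsilon\delta^2\psi^b(s,Y),\quad\theta=\theta^o(x)+\varepsilon\delta^3\theta^b(s,Y),\quad A=\delta A^b(s,Y)\quad\text{in }\Omega,
\]
with $A=A^e(x)$ outside $\Omega$. Each of the six unknowns is a formal power series in the two independent variables $\delta$ and $\varepsilon$, and the coefficients of $\psi^b$, $\theta^b$ and $A^b$ are to lie in $\mathcal S$. A smooth function of $x$ that multiplies a layer profile is replaced by its Taylor series in $y=\delta Y$. The problem then splits into four parts.

(a) The pair $(\psi^o,\theta^o)$ has the leading term $(\psi_0,\theta_0)$ and solves the non-magnetic equations. On the wall,
\[
\psi^o=-\varepsilon\delta^2\psi^b,\qquad\psi^o_y=-\varepsilon\delta\psi^b_Y,\qquad\theta^o=-\varepsilon\delta^3\theta^b.
\]

(b) The function $A^e-x_1$ is bounded and harmonic outside $\Omega$, and $A^e=\delta A^b$ on the wall.

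(c) The profile $A^b$ satisfies
\[
\{P,A^b\}_*=(hA^b_Y)_Y+\delta^2(h^{-1}A^b_s)_s,\qquad A_Y^b(s,0)=A^e_y(s,0).
\]
Here $P=\delta^{-2}\psi$, which by (a) is the power series
\[
P=\sum_{n\geqslant2}\frac{\delta^{n-2}Y^n}{n!}\partial_y^n\psi^o(s,0)+\varepsilon\big(\psi^b(s,Y)-\psi^b(s,0)-Y\psi_Y^b(s,0)\big).
\]
Its leading term is $\tau Y^2/2$, and all its coefficients vanish at $Y=0$.

(d) We subtract the equations in (a) from the first two equations in \eqref{eq:steady}, and divide by $\varepsilon\delta^{-2}$ and $\varepsilon\delta$, respectively. This gives
\[
\partial_Y^4\psi^b+\{A^b,A^b_{YY}\}_*=\delta G_1,\qquad\theta^b_{YY}+(\theta_s^o+\partial_1y)|_{\partial\Omega}\,\psi_Y^b=\delta G_2.
\]
Here $G_1$ and $G_2$ contain only non-negative powers of $\delta$ and $\varepsilon$, and each of their terms has a factor from $\mathcal S$.

We determine the coefficients of $\delta^i\varepsilon^k$ by induction on $i+k$, in the order $(\psi^o,\theta^o)$, $A^e$, $A^b$, $\psi^b$, $\theta^b$. In (a), each new coefficient solves the linearized non-magnetic problem with known smooth data. This elliptic problem has index zero, so it is uniquely solvable by non-degeneracy. In particular, $(\psi^o-\psi_0,\theta^o-\theta_0)$ is divisible by $\varepsilon$. Part (b) is an exterior Dirichlet problem, and its leading term is $A_*$.

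In (c) we apply Lemma \ref{lem:airy}. The Neumann datum has integral zero, because $x_1$ and bounded exterior harmonic functions have zero flux through $\partial\Omega$. The source also has integral zero. Indeed, it is a sum of terms of the forms $\{p,a\}_*$ with $p(s,0)=0$, $(\mathsf kYa_Y)_Y$ and $a_s$, where $a\in\mathcal S$. Finally, (d) is solved in $\mathcal S$ by integrating from $Y=\infty$.

We now truncate all series at a total degree $L$, and multiply the layer profiles by a cut-off $\chi(y)$ that equals $1$ near the wall and vanishes for $y\geqslant y_0$. The cut-off produces errors smaller than every power of $\delta$. The other errors in the equations, and the errors in the boundary and matching conditions, are $O(\delta^{-C}(\delta+\varepsilon)^L)$ in any fixed $C^n$ norm, with $C$ independent of $L$. We remove the errors on the wall by adding to the functions in $\Omega$ terms $\chi(y)(f_0(s)+yf_1(s))$ of the same size. For $\psi$ and $\theta$, these terms carry a factor $\varepsilon$. Since $\varepsilon\leqslant\delta^{3\alpha}$ and $w\gtrsim\delta^K$, all the claims follow when $L$ is large.
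\end{proof}

\subsection{The linearized problem}

Let $\mathcal X$ be the space of $(\varphi,\vartheta,a)\in H^2_0\times H^1_0\times\mathcal E$ that belong to $H^4(\Omega)$ and satisfy $\int_\Omega a=0$. Let $\mathcal Y$ be the space of $(F_1,F_2,F_3)\in L^2\times H^2\times H^2$ with $\int_\Omega F_3=0$. Write $j:=\Delta a$ and $J:=\Delta\cA$. The linearization $\mathcal L:\mathcal X\to\mathcal Y$ of \eqref{eq:steady} at $(\Psi,\Theta,\cA)$ is given by
\begin{align}
&\Delta^2\varphi-\Pra^{-1}\big(\{\Psi,\Delta\varphi\}+\{\varphi,\Delta\Psi\}\big)+R\partial_1\vartheta+\Lambda\big(\{\cA,j\}+\{a,J\}\big)=F_1,\label{eq:L1}\\
&\{\Psi,\vartheta\}+\{\varphi,\Theta\}-\Delta\vartheta-\partial_1\varphi=F_2,\label{eq:L2}\\
&\{\Psi,a\}+\{\varphi,\cA\}-\zeta j=F_3.\label{eq:L3}
\end{align}
The next proposition is the main step in the proof of Theorem \ref{thm:wall}.

\begin{pro}\label{pro:lin}
Let $\delta$ be small and $F_2=F_3=0$. Then every solution of \eqref{eq:L1}--\eqref{eq:L3} in $\mathcal X$ that is smooth on $\overline\Omega$ satisfies
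\[
\|\varphi\|_{H^2}+\|\nabla\vartheta\|+[a]\lesssim\|F_1\|.
\]
\end{pro}

\begin{proof}
We divide the proof into five steps.

(1) \emph{The multiplier.} Let $\chi_1(y)$ be a cut-off that equals $1$ for $y\leqslant y_0$ and vanishes for $y\geqslant2y_0$. We define
\[
\mu:=\chi_1\frac y{\Psi_y}+1-\chi_1,\qquad m:=\frac\mu\rho,\qquad V:=m\nabla^\perp\Psi.
\]
Thus $m=1/\Psi_y$ on the support of $\cA$ in $\Omega$. We have
\[
\frac{\Psi_y}{y}=\int_0^1\Psi_{yy}(s,ty)\dd t,\qquad\int_0^1t^k(1+ty/\delta)^{-K}\dd t\lesssim(1+y/\delta)^{-k-1}\quad(k\leqslant2).
\]
Hence \eqref{eq:app} gives
\begin{equation}\label{eq:mu}
1\lesssim\mu\lesssim1,\qquad|\mu_s|+\rho|\nabla\mu|\lesssim1,\qquad|\nabla\mu|+\rho|\nabla^2\mu|\lesssim1+\varepsilon w_1/\delta.
\end{equation}
For $y\leqslant y_0$ we have $V\cdot\nabla=h^{-1}(\mu y^{-1}\Psi_s\partial_y-\partial_s)$. The function $y^{-1}\Psi_s=\int_0^1\Psi_{sy}(s,ty)\dd t$ is $O(y)$ and has a bounded gradient. Therefore $V$ is Lipschitz on $\overline\Omega$, uniformly in $\delta$, and
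\begin{equation}\label{eq:V}
|V\cdot\nabla f|\lesssim|f_s|+y|f_y|\quad\text{for }y\leqslant y_0.
\end{equation}

The function $\xi:=\varphi/\rho$ is smooth on $\overline\Omega$ and vanishes on the wall. We set
\begin{gather*}
g:=|\nabla\xi|+\frac{|\xi|}\rho,\qquad\cN^2:=\int_\Omega\rho|\nabla^2\xi|^2+\|\nabla\xi\|^2,\\
X^2:=\int_\Omega w_1g^2,\qquad\cD^2:=\zeta\int_\Omega mj^2.
\end{gather*}
The last integral is finite, since $j$ vanishes on the wall by \eqref{eq:L3}. Note that
\[
|\varphi|\leqslant\rho^2g,\qquad|\nabla^2\varphi|\lesssim\rho|\nabla^2\xi|+g,\qquad|\nabla(\mu\xi)|\lesssim g,
\]
and that $\|g\|\lesssim\|\nabla\xi\|$ by Hardy's inequality.

Integrating $\partial_y\nabla\xi$ in $y$ and using the Cauchy--Schwarz inequality, we get $\int|\nabla\xi(s,y)|^2\dd s\lesssim|\log y|\,\cN^2$ for $y\leqslant y_0$. Together with Hardy's inequality on $(0,t)$, this gives
\begin{equation}\label{eq:loghardy}
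\int_{\{y<t\}}g^2\lesssim t|\log t|\,\cN^2\quad(t\leqslant y_0),\qquad\text{and hence}\qquad X^2\lesssim\delta|\log\delta|\,\cN^2.
\end{equation}

(2) \emph{Estimate of the magnetic perturbation.} For any function $P$ supported in $\{y\leqslant y_0\}$, we have the algebraic identity
\[
\Psi_y\{a,P\}=P_y\{a,\Psi\}+a_y\{\Psi,P\}.
\]
By \eqref{eq:L3}, $\{a,\Psi\}=\{\varphi,\cA\}-\zeta j$. We multiply the identity by $fm\varphi$, where $f=1$ or $f=m$, and integrate by parts in the term containing $\varphi\{\varphi,\cA\}=\{\varphi^2,\cA\}/2$. There is no boundary term, because $\varphi=O(y^2)$. We obtain
\begin{equation}\label{eq:key}
\int_\Omega f\varphi\{a,P\}=-\frac12\int_\Omega\varphi^2\{fmP_y,\cA\}-\zeta\int_\Omega fmP_y\varphi j+\int_\Omega f\varphi a_y\,V\cdot\nabla P.
\end{equation}

Testing \eqref{eq:L3} with $a$ and using \eqref{eq:E}, we get $\zeta[a]^2=\int_\Omega\varphi\{a,\cA\}$. We apply \eqref{eq:key} with $f=1$ and $P=\cA$. By \eqref{eq:app}, \eqref{eq:mu} and \eqref{eq:V},
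\[
|\{m\cA_y,\cA\}|\lesssim\frac{\delta+y}{y^2}w^2,\qquad|\nabla(\mu\xi\cA_y)|\lesssim\frac{\delta+y}\delta wg,\qquad|V\cdot\nabla\cA|\lesssim(\delta+y)w.
\]
The first term in \eqref{eq:key} is therefore $O(\delta^3X^2)$, and the third is $O(\delta^3X[a])$. The second equals $\zeta\int_\Omega\nabla(\mu\xi\cA_y)\cdot\nabla a$, which is $O(\zeta X[a])$. Since $\zeta=\delta^3$, we conclude that
\begin{equation}\label{eq:a}
[a]\lesssim X.
\end{equation}

(3) \emph{The Lorentz force.} We shall test \eqref{eq:L1} with $m\varphi=\mu\xi$. By \eqref{eq:L3},
\[
\int_\Omega m\varphi\{\cA,j\}=\int_\Omega j\{m\varphi,\cA\}=\cD^2-\int_\Omega jV\cdot\nabla a+\int_\Omega j\varphi\{m,\cA\}.
\]
We extend $V$ to a uniformly Lipschitz field with compact support in $\mathbb R^2$. Since $j=0$ outside $\Omega$,
\[
\int_\Omega jV\cdot\nabla a=\int_{\mathbb R^2}\Big(\frac12|\nabla a|^2\mathrm{div}\,V-\sum_{i,k}\partial_iV_k\,\partial_ia\,\partial_ka\Big)=O([a]^2).
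\]
Moreover $|\varphi\{m,\cA\}|\lesssim(\delta+y)wg$, and
\begin{equation}\label{eq:DX}
\int_\Omega(\delta+y)wg|j|\lesssim\cD\Big(\int_\Omega\frac{y(\delta+y)^2}{\delta^3}w^2g^2\Big)^{1/2}\lesssim\cD X.
\end{equation}

For the other magnetic term we apply \eqref{eq:key} with $f=m$ and $P=J$. In this case
\[
|\{m^2J_y,\cA\}|\lesssim\frac{\delta+y}{\delta^2y^3}w^2,\qquad\zeta|m^2J_y\varphi|\lesssim\delta wg,\qquad|V\cdot\nabla J|\lesssim\frac{\delta+y}{\delta^2}w.
\]
With \eqref{eq:DX}, these bounds give $|\int_\Omega m\varphi\{a,J\}|\lesssim X^2+\cD X+X[a]$. We combine the estimates of this step with \eqref{eq:a} and \eqref{eq:loghardy}, and arrive at
\begin{equation}\label{eq:lorentz}
\Lambda\int_\Omega m\varphi\big(\{\cA,j\}+\{a,J\}\big)\geqslant\Lambda\Big(\frac12\cD^2-CX^2\Big)\geqslant-C\varepsilon|\log\delta|\,\cN^2.
\end{equation}

(4) \emph{The viscous term.} In this step, $\mathcal R$ denotes any quantity with
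\[
|\mathcal R|\lesssim\cN\|\nabla\xi\|+\varepsilon|\log\delta|\,\cN^2.
\]
By \eqref{eq:loghardy} and $\rho w_1\leqslant\delta$, the integral $\int_\Omega(\rho|\nabla^2\xi|+g)(1+\varepsilon w_1/\delta)g$ is of this type. On the wall, $\Delta\varphi=2\xi_y$ and $(\mu\xi)_y=\mu\xi_y$. Hence, by Green's formula and \eqref{eq:mu},
\begin{align*}
\int_\Omega\mu\xi\Delta^2\varphi&=\int_\Omega\Delta(\rho\xi)\Delta(\mu\xi)+2\oint_{\partial\Omega}\mu\xi_y^2\\
&=\int_\Omega\mu\rho|\Delta\xi|^2+2\int_\Omega\mu(\nabla\rho\cdot\nabla\xi)\Delta\xi+2\oint_{\partial\Omega}\mu\xi_y^2+\mathcal R.
\end{align*}
Rellich's identity for the vector field $\mu\nabla\rho$ gives
\[
2\int_\Omega\mu(\nabla\rho\cdot\nabla\xi)\Delta\xi=-\oint_{\partial\Omega}\mu\xi_y^2+\mathcal R,
\]
so the total boundary term is non-negative. Furthermore,
\[
\int_\Omega\rho\big(|\nabla^2\xi|^2-|\Delta\xi|^2\big)=\int_\Omega(\nabla\rho\cdot\nabla\xi)\Delta\xi-\frac12\int_\Omega\nabla\rho\cdot\nabla|\nabla\xi|^2=O(\|\nabla\xi\|^2),
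\]
because one more integration by parts produces the boundary terms $-\frac12\oint\xi_y^2$ and $+\frac12\oint\xi_y^2$, which cancel. Therefore
\begin{equation}\label{eq:visc}
\int_\Omega\mu\xi\Delta^2\varphi\geqslant c\,\cN^2+\mathcal R.
\end{equation}

(5) \emph{Conclusion.} Testing \eqref{eq:L2} with $\vartheta$ gives $\|\nabla\vartheta\|\lesssim\|\nabla\xi\|$. When \eqref{eq:L1} is tested with $\mu\xi$, the inertial terms become $\int_\Omega\Delta\varphi\{\mu\xi,\Psi\}$ and $\int_\Omega\Delta\Psi\{\mu\xi,\varphi\}$. Both are $O(\cN\|\nabla\xi\|)$, since $\Psi$ is bounded in $C^2$. As $\varepsilon|\log\delta|\to0$, the estimates \eqref{eq:lorentz} and \eqref{eq:visc} yield
\begin{equation}\label{eq:garding}
\cN\lesssim\|\nabla\xi\|+\|F_1\|.
\end{equation}

It remains to show that $\|\nabla\xi\|\lesssim\|F_1\|$ for small $\delta$. If this fails, there is a sequence of solutions with $\delta\to0$, $\|\nabla\xi\|=1$ and $\|F_1\|\to0$. By \eqref{eq:garding}, $\cN$ is bounded. By \eqref{eq:loghardy} and interior compactness, a subsequence of $\xi$ converges strongly in $H_0^1$ to a non-zero limit. Along it, $(\varphi,\vartheta)$ converges weakly in $H_0^2\times H_0^1$.

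When tested with a fixed function in $C_0^\infty(\Omega)$, the magnetic terms in \eqref{eq:L1} are $O(\Lambda\delta^{K-1}[a])$ by \eqref{eq:app}, and this tends to zero. Also $(\Psi,\Theta)\to(\psi_0,\theta_0)$ in $C^2$. So the limit is a non-zero solution of the homogeneous linearized non-magnetic problem, which contradicts non-degeneracy. Hence $\cN\lesssim\|F_1\|$. With \eqref{eq:a}, this proves the proposition.
\end{proof}

\subsection{Proof of the first assertion in Theorem \ref{thm:wall}}\label{sec:first}

We first show that $\mathcal L$ is invertible for small $\delta$, with
\begin{equation}\label{eq:inv}
\|\mathcal L^{-1}\|_{\mathcal Y\to\mathcal X}\lesssim\delta^{-C_0},
\end{equation}
where the exponent $C_0$ does not depend on $N$.

The operator $\mathcal L$ is a compact perturbation of the isomorphism $(\Delta^2,-\Delta,-\zeta\Delta)$, so it has index zero. Solutions with smooth data are smooth on $\overline\Omega$. By Proposition \ref{pro:lin} the kernel is trivial, and thus $\mathcal L$ is invertible.

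By density, it suffices to prove \eqref{eq:inv} for smooth data. We solve \eqref{eq:L2} and \eqref{eq:L3} with $\varphi=0$ by the Lax--Milgram lemma, which gives $\|\nabla\vartheta\|\lesssim\|F_2\|$ and $[a]\lesssim\zeta^{-1}\|F_3\|$. We subtract this solution, and apply Proposition \ref{pro:lin} to the difference. For both parts, finitely many elliptic estimates upgrade the bounds to $H^4(\Omega)$. By \eqref{eq:app}, each such estimate loses only a fixed power of $\delta$. This proves \eqref{eq:inv}.

Now we seek a solution of \eqref{eq:steady}--\eqref{eq:bc} in the form $(\Psi,\Theta,\cA)+z$ with $z\in\mathcal X$. The equation for $z$ is
\[
z=-\mathcal L^{-1}\big(\mathcal F+\mathcal B(z,z)\big).
\]
Here $\mathcal F=O(\delta^N)$ is the error from Lemma \ref{lem:app}, and $\mathcal B:\mathcal X\times\mathcal X\to\mathcal Y$ is bilinear with norm $O(1+\Lambda)=O(\delta^{-1})$. The third components of $\mathcal F$ and $\mathcal B$ have mean zero, by \eqref{eq:bc} and \eqref{eq:E}. We choose $N\geqslant2C_0+K+3$. For small $\delta$, the right-hand side is then a contraction on the ball of radius $\delta^{C_0+K+2}$ in $\mathcal X$.

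The fixed point is smooth on $\overline\Omega$ by bootstrapping. The norm of $\mathcal X$ controls the $C^2(\overline\Omega)$ norm and also $\|\nabla a\|_{L^\infty(\mathbb R^2)}$. Hence the stated estimates follow from Lemma \ref{lem:app}.\qed

\subsection{Proof of the second assertion in Theorem \ref{thm:wall}}

We may assume that $\Lambda>0$ and that $\psi_{yy}>0$ near the wall. In this subsection, constants depend on $C_1$, and $j:=\Delta A$. Near the wall, $\psi$ is comparable to $y^2$, and both $\psi_y$ and $|\nabla\psi|$ are comparable to $y$. For $1\leqslant t\leqslant4$, let $\Gamma_t$ be the level curve $\{\psi=t\delta^2\}$ next to the wall. It has bounded length, and $y$ and $|\nabla\psi|$ are comparable to $\delta$ on it. Let $\Sigma$ be the region between the wall and $\Gamma_3$.

Choose $G$ with $G(0)=0$ and $G'(\psi)=\chi(\psi/\delta^2)$, where the cut-off $\chi\geqslant0$ equals $1$ on $[0,3]$ and vanishes on $[4,\infty)$. We extend $G(\psi)$ by a constant inside $\Gamma_4$, and test the first equation of \eqref{eq:steady} with it. The inertial term vanishes, and the third equation gives
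\[
\Lambda\zeta\int_\Omega G'(\psi)j^2=-\int_\Omega\Delta\psi\,\Delta G(\psi)+R\int_\Omega G'(\psi)\theta\partial_1\psi\lesssim\delta.
\]
Indeed, the integrands on the right are bounded, and are supported in a set of area $O(\delta)$. Thus
\begin{equation}\label{eq:current}
\delta\int_\Sigma j^2\lesssim\varepsilon^{-1}.
\end{equation}

Let $o(t)$ be the oscillation of $A$ on $\Gamma_t$, and let $E(t)$ be the integral of $|\nabla A|^2$ over the interior of $\Gamma_t$. From $\{\psi,A\}=\delta^3j$ we get $o(t)\lesssim\delta^2\oint_{\Gamma_t}|j|$. By the coarea formula and \eqref{eq:current}, it follows that $\int_1^2o^2\dd t\lesssim\delta^2/\varepsilon$. As in the proof of Lemma \ref{lem:expel}, $E(t)=\oint_{\Gamma_t}(A-c)\partial_nA$ for every constant $c$. Hence
\[
E(t)^2\lesssim o(t)^2\oint_{\Gamma_t}|\nabla A|^2\lesssim-o(t)^2E'(t)/\delta.
\]
If $E(2)>0$, we integrate this inequality over $(1,2)$ and use Jensen's inequality:
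\[
\frac1{E(2)}\gtrsim\delta\int_1^2\frac{\mathrm dt}{o^2}\geqslant\delta\Big(\int_1^2o^2\dd t\Big)^{-1}\gtrsim\frac\varepsilon\delta.
\]
In any case $E(2)\lesssim\delta/\varepsilon$. So there is $t\in(2,3)$ with $\oint_{\Gamma_t}|\nabla A|^2\lesssim\varepsilon^{-1}$.

The function $f:=\partial_1A-\mathrm i\partial_2A$ of $z=x_1+\mathrm ix_2$ satisfies $\partial_{\bar z}f=j/2$ and tends to $1$ at infinity. Fix $z_0\in\Omega$; for small $\delta$ it lies inside $\Gamma_t$, at a distance bounded from below. Green's formula for $f/(z-z_0)$ in the exterior of $\Gamma_t$ gives
\[
1\lesssim\oint_{\Gamma_t}|\nabla A|+\int_\Sigma|j|\lesssim\varepsilon^{-1/2}.
\]
Therefore $\Lambda\zeta^{1/3}=\varepsilon\lesssim1$.\qed

\section{Application to the circular container}\label{sec:disc}

In this section we prove Theorem \ref{thm:disc}.

\subsection{Proof of the first assertion in Theorem \ref{thm:disc}}

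The argument applies to every container. Suppose that the linearization at the rest state has an eigenvalue $\sigma$ with $\mathrm{Re}\,\sigma\geqslant0$. We normalize the magnetic potential by $\int_\Omega a=0$. The eigenfunction $(\varphi,\vartheta,a)\in H_0^2\times H_0^1\times\mathcal E$ then satisfies
\[
\frac\sigma\Pra\Delta\varphi=\Delta^2\varphi+R\partial_1\vartheta+\Lambda\partial_2\Delta a,\qquad\sigma\vartheta=\Delta\vartheta+\partial_1\varphi,\qquad\sigma a=\zeta\Delta a+\partial_2\varphi
\]
in $\Omega$. We test the first equation with $\bar\varphi$, and use the other two equations and \eqref{eq:E}. This gives
\begin{equation}\label{eq:spec}
\frac\sigma\Pra\|\nabla\varphi\|^2+\|\Delta\varphi\|^2+\Lambda\big(\bar\sigma[a]^2+\zeta\|\Delta a\|^2\big)=RW,
\end{equation}
where $W:=\int_\Omega\vartheta\,\partial_1\bar\varphi=\bar\sigma\|\vartheta\|^2+\|\nabla\vartheta\|^2$. If $\varphi=0$, then $\vartheta=0$ and $a=0$. So we may assume $\|\varphi\|=1$.

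Since $\mathrm{Re}\,\sigma\geqslant0$, we have
\[
\max\{\|\nabla\vartheta\|^2,|\sigma|\|\vartheta\|^2\}\leqslant|W|\leqslant\min\{\|\nabla\vartheta\|,\|\vartheta\|\|\nabla\varphi\|\}.
\]
Hence $|W|\leqslant1$ and $|\sigma||W|\leqslant\|\nabla\varphi\|^2$. The real part of \eqref{eq:spec} gives $\|\nabla\varphi\|^4\leqslant\|\Delta\varphi\|^2\leqslant R|W|$. It follows that $|\sigma|\|\nabla\varphi\|^2\leqslant R$, and in particular $|\sigma|\lesssim R$. Returning to \eqref{eq:spec}, we obtain
\[
|\sigma|[a]^2+\zeta\|\Delta a\|^2\lesssim R/\Lambda.
\]
Finally, we test the third equation with $\partial_2\bar\varphi$ and use Poincar\'e's inequality in the vertical direction:
\[
1\lesssim\|\partial_2\varphi\|^2\lesssim|\sigma|[a]+\zeta^2\|\Delta a\|^2\lesssim R\Lambda^{-1/2}+\zeta R\Lambda^{-1}.
\]
Thus $R\gtrsim\sqrt\Lambda$ when $\zeta\leqslant1\leqslant\Lambda$.\qed

\subsection{The first convective mode of the disc}

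Recall that $R_0^{-1}$ is the maximum of $\|\partial_1\psi\|_{H^{-1}}^2/\|\Delta\psi\|^2$ over $H_0^2(\Omega)$.

\begin{lem}\label{lem:mode}
In the unit disc, the maximizer $\psi_*$ is unique up to a constant factor, and $\Delta\psi_*$ has no zero on $\partial\Omega$.
\end{lem}

\begin{proof}
(1) \emph{Reduction to a band matrix.} Let $Z_n^m$, with $|m|\leqslant n$ and $n-m$ even, be the Zernike polynomials, normalized by $Z_n^m(e^{\mathrm it})=e^{\mathrm imt}$. They form an orthogonal basis of $L^2(\Omega)$, and $\|Z_n^m\|^2=\pi/(n+1)$. For $|m|\leqslant n-2$, the polynomials $Y_n^m:=Z_n^m-Z_{n-2}^m$ vanish on $\partial\Omega$ and satisfy the classical relations (see \cite{Ja})
\[
\partial_zY_n^m=nZ_{n-1}^{m-1},\qquad\partial_{\bar z}Y_n^m=nZ_{n-1}^{m+1}.
\]
Thus they form an orthogonal basis of $H_0^1$, with $\|\nabla Y_n^m\|^2=4\pi n$.

The space $\Delta H_0^2$ is the orthogonal complement of the harmonic functions. So we may write
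\[
\Delta\psi=4\sum_{|m|\leqslant n-2}c_{n,m}Z_n^m,\qquad\|\Delta\psi\|^2=16\pi|c|_*^2,\qquad|c|_*^2:=\sum\frac{|c_{n,m}|^2}{n+1}.
\]
Put $s_{n,l}:=c_{n,l-1}+c_{n,l+1}$, where coefficients with indices out of range are zero. The relations above give $\partial_1\psi=\sum s_{n,l}Y_{n+1}^l/(n+1)$. Hence, omitting terms with indices out of range,
\[
\frac1\pi(\partial_1\psi,Y_n^l)=\frac{2s_{n-1,l}}{n^2-1}-\frac{s_{n-3,l}}{(n-2)(n-1)}-\frac{s_{n+1,l}}{(n+1)(n+2)}.
\]
Summing $|(\partial_1\psi,Y_n^l)|^2/(4\pi n)$ over $|l|\leqslant n-2$, we find
\[
\|\partial_1\psi\|_{H^{-1}}^2=\frac\pi4H(c),\qquad H(c):=\sum_{l,n,n'}G^l_{n,n'}s_{n,l}\overline{s_{n',l}}.
\]
With $(n)_5:=n(n+1)\cdots(n+4)$, the non-zero entries of the symmetric matrix $G^l$ are
\[
G_{n,n}=\frac6{(n-1)_5},\qquad G_{n,n+2}=-\frac4{(n)_5},\qquad G_{n,n+4}=\frac1{(n+1)_5},
\]
except that for $|l|=n-1$ the diagonal entry is decreased by $1/((n-1)n^2(n+1)^2)$. In particular, $G^{\pm1}_{2,2}=1/45$ and $G^{\pm3}_{4,4}=13/8400$. It follows that $\lambda_*:=64/R_0$ is the largest eigenvalue of the operator
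\[
(Tc)_{n,m}:=(n+1)\sum_{l=m\pm1}\sum_{n'}G^l_{n,n'}s_{n',l},
\]
which is symmetric with respect to $|\cdot|_*$. Even and odd values of $n$ are not coupled.

(2) \emph{An approximate eigenvector.} Let $v$ have the non-zero entries
\[
v_{2,0}=1,\quad v_{4,0}=-0.47,\quad v_{4,\pm2}=-0.25,\quad v_{6,0}=0.08,\quad v_{6,\pm2}=0.05.
\]
Direct substitution gives the following entries of $Tv$, each with an error below $10^{-6}$:
\begin{align*}
(Tv)_{2,0}&=0.157643,&(Tv)_{4,0}&=-0.073472,&(Tv)_{4,\pm2}&=-0.038819,\\
(Tv)_{6,0}&=0.012278,&(Tv)_{6,\pm2}&=0.007319,&(Tv)_{6,\pm4}&=0.001181.
\end{align*}
The absolute values of the remaining entries add up to at most
\[
36\Big(\frac{0.97}{15120}+\frac{0.18}{7560}\Big)+44\cdot\frac{0.18}{55440}<0.00331.
\]
With $\lambda_v:=(Tv)_{2,0}$, we therefore have
\begin{equation}\label{eq:res}
\|Tv-\lambda_vv\|_{\ell^1}<0.009.
\end{equation}
Since $|v|_*^2\geqslant1/3$, and $|v_{n,m}|/(n+1)\leqslant0.094$ for $n\geqslant4$, the Rayleigh quotient of $v$ gives
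\[
\lambda_*\geqslant\lambda_v-3\cdot0.094\cdot0.009>0.155.
\]

(3) \emph{Simplicity.} If $c$ is supported on a single value of $n$, then $\sum_l|s_{n,l}|^2\leqslant4\sum_m|c_{n,m}|^2$. For $n=3$ the factor $4$ can be replaced by $3$. Hence $H(c)\leqslant t_n|c|_*^2$, where
\[
t_3=\frac1{10},\qquad t_n=\frac{24}{(n-1)n(n+2)(n+3)}\quad(n\geqslant4).
\]
The sequence $t_n$ is decreasing, and
\[
\sum_{n\geqslant6}t_n\leqslant\sum_{n\geqslant6}\frac{24}{(n-1)n(n+1)(n+2)}=\frac4{105}.
\]
So the sum of $t_n$ over odd $n\geqslant3$ is at most $\frac1{10}+\frac3{140}+\frac2{105}<0.141$, and the sum over even $n\geqslant4$ is smaller. By the triangle and Cauchy--Schwarz inequalities, $H(c)\leqslant0.141|c|_*^2$ whenever $c_{2,0}=0$. Therefore $\lambda_*$ is simple. Its eigenvector $c$ is supported on even $n$, and can be normalized by $c_{2,0}=1$.

(4) \emph{The wall shear.} The entries of $T$ are $O(n^{-4})$, so the eigenvalue equation shows that $c\in\ell^1$. Put $d:=\|c-v\|_{\ell^1}$. Apart from the diagonal entry, the entries in the row $(2,0)$ of $T$ are at most $1/30$ in absolute value. Hence $|\lambda_*-\lambda_v|\leqslant d/30$.

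For even $n'\geqslant4$, the sum of the absolute values in a column $(n',m')$ of $T$, taken over the rows with $n\geqslant4$, is at most $4\sum_{n\geqslant4}(n+1)|G_{n,n'}|$. This bound is largest for $n'=4$, where it equals
\[
4\Big(\frac5{420}+\frac7{1680}+\frac9{15120}\Big)=\frac1{15}.
\]
We now take the $\ell^1$ norm, over $n\geqslant4$, of the identity
\[
\lambda_*(c-v)=T(c-v)+(Tv-\lambda_vv)+(\lambda_v-\lambda_*)v.
\]
By \eqref{eq:res}, this gives $0.155\,d\leqslant d/15+0.009+1.15\,d/30$, and so $d\leqslant0.18$. On the unit circle we conclude that
\[
\frac14|\Delta\psi_*(e^{\mathrm it})|=\Big|\sum c_{n,m}e^{\mathrm imt}\Big|\geqslant0.61-0.4\cos2t-d\geqslant0.03.\qedhere
\]
\end{proof}

\subsection{Proof of the second assertion in Theorem \ref{thm:disc}}

By Theorem \ref{thm:wall}, it suffices to find a non-degenerate, unseparated non-magnetic state for each $R$ slightly larger than $R_0$. We follow the classical argument of Yudovich \cite{Yu}.

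In the unknown $z=(\psi,\tilde\theta)$ with $\tilde\theta=\sqrt R\,\theta$, the non-magnetic equations read $L_Rz+\mathsf N(z,z)=0$. Here
\[
L_Rz:=(\Delta^2\psi+\sqrt R\,\partial_1\tilde\theta,\ -\Delta\tilde\theta-\sqrt R\,\partial_1\psi),
\]
and $\mathsf N$ is the symmetric bilinear map with $\mathsf N(z,z)=(-\Pra^{-1}\{\psi,\Delta\psi\},\{\psi,\tilde\theta\})$. The operator $L_R$ is symmetric, and $(\mathsf N(z,z),z)=0$ for all $z$. By the definition of $R_0$ and Lemma \ref{lem:mode}, $L_{R_0}$ is non-negative, and its kernel is spanned by one vector $z_*=(\psi_*,\theta_*)$, for which $c_1:=2(\theta_*,\partial_1\psi_*)>0$.

Let $z_2\perp z_*$ solve $L_{R_0}z_2=-\mathsf N(z_*,z_*)$. We have $z_2\neq0$, because
\[
\int_\Omega x_2\{\psi_*,\theta_*\}=-(\theta_*,\partial_1\psi_*)\neq0.
\]
Put $\varrho:=\sqrt R-\sqrt{R_0}$, and let $t$ be the coefficient of $z_*$ in $z$. The Lyapunov--Schmidt reduction leads to the smooth scalar equation
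\[
t\big(-c_1\varrho+c_2t^2+O(|t|^3+|\varrho t|+\varrho^2)\big)=0.
\]
By polarizing the identity $(\mathsf N(z,z),z)=0$, we find
\[
c_2=2(\mathsf N(z_*,z_2),z_*)=-(\mathsf N(z_*,z_*),z_2)=(L_{R_0}z_2,z_2)>0.
\]
For each small $\varrho>0$, the scalar equation therefore has a simple root $t\sim\sqrt{c_1\varrho/c_2}$. The corresponding state is non-degenerate, because the root is simple. It satisfies $\psi_0=t\psi_*+O(t^2)$ in $C^2(\overline\Omega)$, so it is unseparated by Lemma \ref{lem:mode}. This proves the second assertion.

For fixed $\Lambda$ and any $R\in(R_0,R_1)$, it follows that $\RG\leqslant R$ for all small $\zeta$. Together with \eqref{eq:lower}, this gives $\lim_{\zeta\to0}\RG=R_0$, and the proof of Theorem \ref{thm:disc} is complete.\qed

\end{document}
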